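\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Nielsen realisation via minimal cuts]{Nielsen realisation for right-angled Artin groups via minimal cuts}
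\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hensel and Kielak that every finite subgroup of $\U^0(A_\Gamma)$ is realised on a compact non-positively curved cube complex having the dimension of the Salvetti complex. The complex is obtained in one step, as the dual of a family of walls of least weight, and the argument applies to the whole untwisted group $\U(A_\Gamma)$.
\end{abstract}

\maketitle

\section{Introduction}

The right-angled Artin group (RAAG) $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. It is the fundamental group of the Salvetti complex, a compact non-positively curved cube complex whose dimension $\dim\Gamma$ is the size of a largest clique in $\Gamma$.

\emph{Nielsen realisation} asks whether a finite group of outer automorphisms of $A_\Gamma$ comes from a group of symmetries of a space of this kind. When $A_\Gamma$ is free the space should be a graph, and such a graph exists by the work of Culler~\cite{Cul}, Khramtsov~\cite{Khr} and Zimmermann~\cite{Zim}. When $A_\Gamma$ is free abelian there is always an invariant flat torus, but not always a cubical one. One therefore restricts attention to the group $\U(A_\Gamma)$ of untwisted outer automorphisms of Charney--Stambaugh--Vogtmann~\cite{CSV}, or to its finite index subgroup $\U^0(A_\Gamma)$, from whose generators the graph symmetries are omitted.

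\smallskip
Hensel and Kielak~\cite{HK} realised every finite subgroup of $\U^0(A_\Gamma)$ on a cube complex of dimension $\dim\Gamma$, by an induction in which complexes for invariant subgraphs are glued together. Bregman--Charney--Vogtmann~\cite{BCV} found a shorter induction, which moreover produces a point of the untwisted Outer Space. Both arguments start from realisation for free groups, and both leave out the graph symmetries. Fioravanti~\cite{Fio} gave a non-inductive proof, using coarse medians, that a finite $H<\U(A_\Gamma)$ is realised on some compact non-positively curved cube complex when $A_\Gamma$ is centreless. His bound on the dimension is $|H|\cdot\dim\Gamma$, and he suggested that the panel collapse of Hagen--Touikan~\cite{HT} might bring it down to $\dim \Gamma$.

In this article we obtain the optimal dimension directly.

\begin{theorem*}
Let $\Gamma$ be a finite simplicial graph and let $H$ be a finite subgroup of $\U(A_\Gamma)$. Then $H$ is realised on a compact non-positively curved cube complex of dimension $\dim\Gamma$.
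\end{theorem*}

The case $H<\U^0(A_\Gamma)$ is the main theorem of~\cite{HK}. Our proof involves no induction on $\Gamma$ and no gluing. It uses neither realisation for free groups nor Stallings' theorem on ends; apart from Sageev's construction, it needs only a few standard facts about RAAGs. We do not reprove the relative statement which serves as the inductive hypothesis in~\cite{HK}, and we do not claim that our complex is a point of Outer Space.

\subsection{Outline of the proof}

The group $H$ gives a finite extension $G$ of $A_\Gamma$, and we look for an action of $G$ on a CAT(0) cube complex. All we use about untwisted automorphisms is that they permute the conjugates of the subgroups $A_{\lk(v)}$, where $v$ is a vertex.

In Section~\ref{sec:cuts} we consider \emph{cuts}, that is subsets of $G$ which are almost invariant over one of these subgroups. A cut has a weight and a class in $H^1(A_\Gamma;\F)$. In Section~\ref{sec:minimal} we find a basis of this vector space represented by \emph{minimal} cuts.

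The heart of the proof is Section~\ref{sec:uncrossing}: two minimal cuts can cross only if they belong to adjacent vertices of $\Gamma$, since otherwise removing a corner would make one of them lighter.

In Section~\ref{sec:main} we take the cube complex dual to the $G$-translates of our basis. The restriction on crossings gives both the dimension and the cocompactness. The action of $A_\Gamma$ is free because the classes of the cuts span $H^1(A_\Gamma;\F)$.

\smallskip
Several of the ideas are borrowed. The importance of the invariance of links was recognised in~\cite{HK}. Uncrossing minimal cuts by comparing their corners is the method of Dunwoody~\cite{Dun} and Dicks--Dunwoody~\cite{DD}, and counting pairs of points at all distances, so as to make the inequalities strict, goes back to Bergman~\cite{Ber}. Our use of the method for cuts over different subgroups is modelled on the theory of least area surfaces~\cite{FHS}. Removing inessential crossings is also the purpose of minimal cubings~\cite{NSSS} and of panel collapse~\cite{HT}. The limiting argument in Lemma~\ref{lem:existence} follows Br\'ezis--Lieb~\cite{BL}, and reading words off hyperplanes, as in Section~\ref{sec:main}, follows Haglund--Wise~\cite{HaW}.

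\section{Preliminaries}

\subsection{Graphs and RAAGs}

We fix a non-empty finite graph $\Gamma$ with vertex set $V$, and write $A=A_\Gamma$. Subgraphs are always induced, and are identified with their vertex sets. The link $\lk(v)$ is the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$.

A subgraph $\Delta$ generates a subgroup $A_\Delta$, and killing the remaining vertices retracts $A$ onto $A_\Delta$. Composing two retractions shows that $A_\Delta\cap A_\Sigma=A_{\Delta\cap\Sigma}$. A conjugate of $A_\Delta$ is called \emph{parabolic}. Its \emph{rank} is $|\Delta|$, the rank of its abelianisation.

We quote the following facts.
\begin{enumerate}[(F1)]
\item The group $A$ is residually torsion-free nilpotent~\cite{DK}. Hence it is torsion-free, and residually a finite $2$-group~\cite{Gru}.
\item The centraliser of a vertex $v$ is $\langle v\rangle\times A_{\lk(v)}$ \cite{Ser}. Hence the centre of $A$ is generated by the vertices adjacent to all others.
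\item If $P$ is parabolic and $\Sigma\subseteq\Gamma$, then $P\cap A_\Sigma=bA_\Theta b^{-1}$ for some $b\in A_\Sigma$ and $\Theta\subseteq\Sigma$ \cite[Proposition~3.4]{AM}.
\end{enumerate}
By (F3), the intersection of two parabolic subgroups is parabolic, and a parabolic subgroup properly contained in another one has smaller rank and infinite index.

\begin{dfn}
An element $t=ava^{-1}$, with $a\in A$ and $v\in V$, is called \emph{basic}. We put
\[ \Lk(t)=aA_{\lk(v)}a^{-1},\qquad \St(t)=\langle t\rangle\times\Lk(t). \]
The groups $\Lk(t)$ are the \emph{link subgroups} of $A$.
\end{dfn}

These groups depend only on $t$. Indeed, $v$ is determined by the image of $t$ in the abelianisation, $\St(t)$ is the centraliser of $t$, and $\Lk(t)$ consists of the elements of $\St(t)$ in which $v$ has exponent sum zero.

\begin{lem}\label{lem:parabolic}
Let $s$ and $t$ be basic, and let $P$ be parabolic.
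\begin{enumerate}[(i)]
\item If $t\in\Lk(s)$, then $s\in\Lk(t)$, and $s$ and $t$ are conjugates of adjacent vertices.
\item If $s\notin P$, then $P\cap\St(s)=P\cap\Lk(s)$.
\item If $P\leq K\leq A$ and $P$ has finite index in $K$, then $K=P$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $t$ and $s$ be conjugates of the vertices $u$ and $w$. Abelianising gives $u\in\lk(w)$. So $u$ has exponent sum zero in $s$, and $s$ commutes with $t$.

(ii) We may assume that $s\in V$. By (F3) we have $P\cap\St(s)=bA_\Theta b^{-1}$ with $b\in\St(s)$ and $\Theta\subseteq\st(s)$. Since $bsb^{-1}=s\notin P$, we have $\Theta\subseteq\lk(s)$, and $\Lk(s)$ is normal in $\St(s)$.

(iii) The kernel of a retraction $K\to P$ is finite, and hence trivial by (F1).
\end{proof}

\subsection{Automorphisms of a RAAG}

The group $\U(A)\leq\Out(A)$ is generated by the classes of the following automorphisms, and $\U^0(A)$ by those of the first three kinds. Vertices which are not mentioned are fixed.
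\begin{enumerate}[(i)]
\item Inversions $v\mapsto v^{-1}$.
\item Folds $w\mapsto wv$, where $v\neq w$ and $\lk(w)\subseteq\lk(v)$.
\item Partial conjugations, which conjugate one component of $\Gamma\sm\st(v)$ by $v$.
\item Graph symmetries.
\end{enumerate}

\begin{lem}\label{lem:links}
An automorphism representing an element of $\U(A)$ permutes the link subgroups.
\end{lem}
\begin{proof}
This is clear for inner automorphisms, inversions and graph symmetries. Let $u\in V$.

For a fold, if $w\in\lk(u)$ then $u\in\lk(w)\subseteq\lk(v)$, and so $v\in\lk(u)$. Thus $A_{\lk(u)}$ is preserved.

A partial conjugation by $v$ preserves $A_{\lk(u)}$ if $u=v$ or $v\in\lk(u)$. Otherwise $u\notin\st(v)$, and $\lk(u)\sm\st(v)$ lies in the component of $\Gamma\sm\st(v)$ containing $u$. As $v$ commutes with $\st(v)$, the group $A_{\lk(u)}$ is then either fixed or conjugated by $v$.
\end{proof}

A connected cube complex $X$ \emph{realises} $H\leq\Out(A)$ if $H$ acts on $X$ by cubical automorphisms, and $\pi_1(X)$ can be identified with $A$ so that the induced map $H\to\Out(A)$ is the inclusion.

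\begin{lem}\label{lem:extension}
For every $H\leq\U(A)$ there is an extension $1\to A\to G\to H\to 1$ which induces the inclusion $H\to\Out(A)$.
\end{lem}
\begin{proof}
Let $\widetilde H$ be the preimage of $H$ in $\Aut(A)$, and let $Z$ be the set of vertices adjacent to all others. Then $A=A_Z\times A'$, where $A_Z$ is the centre and $A'=A_{V\sm Z}$. The link subgroups of rank $|V|-1$ are the normal subgroups $A_{\lk(z)}$ with $z\in Z$, and they intersect in $A'$. So $\widetilde H$ preserves both factors, by Lemma~\ref{lem:links}.

Put $G=A_Z\rtimes\widetilde H$. Identifying $A'$ with $\mathrm{Inn}(A)\leq\widetilde H$ makes $A$ a normal subgroup of $G$ with quotient $H$, and each $h\in\widetilde H$ acts on it by conjugation as the automorphism $h$.
\end{proof}

\subsection{Walls}

Let $G$ be a group. For $B\subseteq G$ we write $B^*=G\sm B$, and we call $B$ and $B^*$ the \emph{sides} of $B$. We say that $B$ \emph{separates} two points if it contains exactly one of them. If both sides are non-empty, the pair $\{B,B^*\}$ is a \emph{wall}. The \emph{corners} of $B$ and $C$ are the four intersections of a side of $B$ with a side of $C$. Two sets, or their walls, \emph{cross} if all four corners are non-empty.

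We use Sageev's construction~\cite{Sag} in the following form; see~\cite{CN,Nic,HrW}.

\begin{thm}\label{thm:sageev}
Let $\W$ be a set of walls in $G$ which is invariant under left multiplication, and such that any two points are separated by finitely many walls. Then $G$ acts on a CAT(0) cube complex $Y$ with a vertex $y_0$, such that pulling back half-spaces along $g\mapsto gy_0$ gives a bijection between the hyperplanes of $Y$ and $\W$. Two hyperplanes cross exactly when their walls do.

If the families of pairwise crossing walls have at most $d$ members, then $\dim Y\leq d$, and the maximal cubes of $Y$ correspond bijectively to the maximal such families.
\end{thm}

\section{Cuts}\label{sec:cuts}

From now on $G$ is a group containing $A$ as a normal subgroup of finite index, such that conjugation by any element of $G$ permutes the link subgroups of $A$.

Let $P\leq A$. A subset of $G$ is \emph{$P$-finite} if it lies in finitely many cosets $Px$. If $K\leq A$ is another subgroup, then $Px\cap Ky$ is empty or a coset of $P\cap K$. So a subset of $Ky$ is $P$-finite if and only if it is $(P\cap K)$-finite. We will use this without comment.

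\begin{dfn}
A set $B\subseteq G$ is a \emph{$P$-cut} if $PB=B$ and the symmetric difference $B\sd Bg$ is $P$-finite for every $g\in G$.
\end{dfn}

The $P$-cuts are closed under Boolean operations, and if $B$ is a $P$-cut then $gB$ is a $gPg^{-1}$-cut. Since $B\cap Kx=(Bx^{-1}\cap K)x$, for every $P$-cut $B$ and $K\leq A$ we have:
\begin{equation}\label{eq:cosets}
\text{if $B\cap K$ is $P$-finite, then so is $B\cap Kx$ for every $x\in G$.}
\end{equation}

\begin{lem}\label{lem:stabiliser}
Let $P$ be parabolic and let $B\neq\emptyset,G$ be a $P$-cut. Then the stabiliser of the wall $\{B,B^*\}$ in $A$ is $P$.
\end{lem}
\begin{proof}
The stabiliser $K\geq P$ preserves each of the $P$-finite sets $B\sd Bg$. One of these is non-empty, and so contains a coset of $K$. Now apply Lemma~\ref{lem:parabolic}(iii).
\end{proof}

\subsection{The weight of a cut}

Let $|g|$ denote the word length with respect to a finite symmetric generating set $S$ of $G$, and put $\omega(g)=(2|S|)^{-|g|}$. Then $\omega(g^{-1})=\omega(g)>0$ and $\sum_g|g|\,\omega(g)<\infty$.

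For $P$-invariant sets $D,E\subseteq G$ we define
\[ [D,E]_P=\sum_{P(x,y)\subseteq D\times E}\omega(x^{-1}y)\in[0,\infty], \]
where the sum runs over the orbits of the diagonal left action of $P$. This is symmetric, additive over disjoint unions, and positive when $D$ and $E$ are non-empty. The \emph{weight} of a $P$-invariant set $B$ is $\|B\|=[B,B^*]_P$.

A $P$-invariant set is a $P$-cut if and only if its weight is finite. To see this, let $n(g)$ be the number of cosets $Px$ with $x\in B$ and $xg\notin B$. Then $B$ is a $P$-cut exactly when every $n(g)$ is finite, while
\[ \|B\|=\sum_{g\in G}\omega(g)\,n(g)\quad\text{and}\quad n(g)\leq|g|\max_{\sigma\in S}n(\sigma). \]

\subsection{The class of a cut}

Given a $P$-cut $B$ and $x,y\in G$, let $\kappa_B(x,y)$ be the number of cosets $Pb\subseteq A$ such that $B$ separates $bx$ from $by$. It is finite, since for such a coset $bx$ lies in $B\sd By^{-1}x$. For $a\in A$ and $z\in G$ we have
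\[ \kappa_B(ax,ay)=\kappa_B(x,y),\qquad \kappa_B(x,z)\equiv\kappa_B(x,y)+\kappa_B(y,z)\pmod 2. \]
Therefore
\[ c_B(a)=\kappa_B(x,ax)\bmod 2 \]
is independent of $x$, and defines a homomorphism $c_B\colon A\to\F$, the \emph{class} of $B$. We say that $B$ \emph{detects} $a$ if $c_B(a)=1$.

For $P$-cuts $B$ and $C$, and for $g\in G$, the definitions give
\begin{equation}\label{eq:class}
c_{B\sd C}=c_B+c_C,\quad c_{B^*}=c_B,\quad c_{gB}(gag^{-1})=c_B(a),\quad \|gB\|=\|B\|.
\end{equation}
In particular, translating by an element of $A$ does not change the class. We only consider cuts over parabolic subgroups, so by Lemma~\ref{lem:stabiliser} no harm is done by omitting $P$ from the notation.

\begin{lem}\label{lem:standard}
For every $u\in V$ there is an $A_{\lk(u)}$-cut $E_u$ which detects $u$ and no other vertex.
\end{lem}
\begin{proof}
Put $P=A_{\lk(u)}$. In the universal cover of the Salvetti complex, the edges $\{p,pu\}$ with $p\in P$ are precisely the edges dual to one hyperplane. Let $E\subseteq A$ be the vertex set of one of its half-spaces. It is $P$-invariant, and it separates the endpoints of these edges and of no others. So for fixed $a'\in A$, the elements $a$ which $E$ separates from $aa'$ form a $P$-finite set.

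Choose a finite set $T\ni 1$ with $G=\bigsqcup_{\tau\in T}A\tau$, and put $E_u=ET$. If $\tau g=a'\tau'$ with $a'\in A$ and $\tau,\tau'\in T$, then $E_u$ separates $a\tau$ from $a\tau g$ exactly when $E$ separates $a$ from $aa'$. Thus $E_u$ is a $P$-cut. For $w\in V$, the number $\kappa_{E_u}(1,w)$ is $1$ if $w=u$, and $0$ otherwise.
\end{proof}

\subsection{Cuts and stars}

The next lemma is the only geometric input that we need.

\begin{lem}\label{lem:one side}
Let $P$ be parabolic and let $B$ be a $P$-cut. Let $s$ be basic, with $s\notin P$ and $\Lk(s)\not\leq P$. Then one side of $B$ meets every coset $\St(s)x$ in a $P$-finite set.
\end{lem}
\begin{proof}
Put $K=\St(s)$ and $R=P\cap K$. By Lemma~\ref{lem:parabolic}(ii), $R$ is a proper parabolic subgroup of $\Lk(s)$, and so has infinite index there. Generate $K$ by $s$ and finitely many elements of $\Lk(s)$. The Schreier graph
\[ R\backslash K=\Z\times\big(R\backslash\Lk(s)\big) \]
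is then a product of two infinite, connected, locally finite graphs, and hence has one end.

For each generator $k$ the set $(B\sd Bk)\cap K$ is $R$-finite. So only finitely many edges of the Schreier graph leave $R\backslash(B\cap K)$, and therefore this set is finite or cofinite. We conclude using \eqref{eq:cosets}.
\end{proof}

\begin{lem}\label{lem:detect}
Let $P$ be parabolic and let $B$ be a $P$-cut detecting a vertex $u$. Then there is $b\in A$ such that, for $t=bub^{-1}$,
\begin{enumerate}[(i)]
\item $B$ separates $b$ from $bu$;
\item neither side of $B$ meets $\St(t)b$ in a $P$-finite set;
\item $\Lk(t)\leq P$.
\end{enumerate}
\end{lem}
\begin{proof}
Join each coset $Pb\subseteq A$ to $Pbu$ by an edge. The resulting graph is a disjoint union of cycles and lines, and $B$ separates the endpoints of $\kappa_B(1,u)$ edges. This number is odd, and each cycle contributes evenly to it. So some line $(Pbu^n)_{n\in\Z}$ contributes an odd number, and we may choose $b$ on it so that (i) holds.

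The two ends of this line lie on opposite sides of $B$. As $bu^n=t^nb$, this gives (ii). The cosets $Pt^nb$ are distinct, so $t\notin P$, and (iii) follows from (ii) and Lemma~\ref{lem:one side}.
\end{proof}

\section{Minimal cuts}\label{sec:minimal}

By a \emph{cut}, with no prefix, we will mean a $P$-cut for some link subgroup $P$. Its \emph{rank} is the rank of $P$.

\begin{dfn}
A cut is \emph{minimal for} $a\in A$ if it detects $a$, has least rank among the cuts detecting $a$, and has least weight among the cuts of that rank detecting $a$. It is \emph{minimal} if it is minimal for some $a$.
\end{dfn}

By \eqref{eq:class} and our assumption on $G$, if $B$ is minimal for $a$, then so is $B^*$, and $gB$ is minimal for $gag^{-1}$ for every $g\in G$.

\begin{lem}\label{lem:least rank}
Let $B$ be a $P$-cut which has least rank among the cuts detecting $a$. Then the conclusion of Lemma~\ref{lem:detect} holds with $\Lk(t)=P$, for some vertex $u$ with odd exponent sum in $a$.
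\end{lem}
\begin{proof}
Since $c_B$ is a homomorphism, $B$ detects some vertex $u$ with odd exponent sum in $a$. Lemma~\ref{lem:detect} gives a conjugate $t$ of $u$ with $\Lk(t)\leq P$. The cut $E_u$ detects $a$ as well, and has the rank of $\Lk(t)$. So the inclusion is not proper.
\end{proof}

\begin{lem}\label{lem:existence}
If some vertex has odd exponent sum in $a$, then there is a cut which is minimal for $a$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:standard}, some cut detects $a$. Among those of least rank, choose a sequence $B_n$ whose weights tend to the infimum $m$. Using Lemma~\ref{lem:least rank}, we translate by elements of $A$ and pass to a subsequence, so that for a fixed vertex $u$ and $P=A_{\lk(u)}$ every $B_n$ is a $P$-cut separating $1$ from $u$. After passing to a further subsequence, the $B_n$ converge pointwise to a $P$-invariant set $B$. This set separates $1$ from $u$, so $\|B\|>0$. By Fatou's lemma $\|B\|\leq m$, so $B$ is a $P$-cut. It remains to see that $B$ detects $a$.

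Give the orbit $P(x,y)$ the measure $\mu=\omega(x^{-1}y)/2$, and let $\delta B$ be the set of orbits of pairs separated by $B$. Then $\|B\|=\mu(\delta B)$ and $\delta(B_n\sd B)=\delta B_n\sd\delta B$. By dominated convergence,
\[ \|B_n\sd B\|=\|B_n\|+\|B\|-2\mu(\delta B_n\cap\delta B)\longrightarrow m-\|B\|<m. \]
So for large $n$ the $P$-cut $B_n\sd B$ does not detect $a$. Since $B_n$ does, so does $B$.
\end{proof}

\begin{prop}\label{prop:basis}
There are minimal cuts $B_v$, for $v\in V$, such that $B_v$ is an $A_{\lk(v)}$-cut and the matrix $\big(c_{B_v}(u)\big)_{u,v\in V}$ is invertible over $\F$.
\end{prop}
\begin{proof}
Let $I$ be the set of all vertices with a given link $\Lambda$, and let $a$ be a non-empty product of distinct vertices of $I$. There is a cut minimal for $a$, and by Lemma~\ref{lem:least rank} one of its $A$-translates is an $A_\Lambda$-cut. Thus no non-zero vector of $\F^I$ is annihilated by the classes of all minimal $A_\Lambda$-cuts. We can therefore choose such cuts $B_v$, for $v\in I$, so that the block $\big(c_{B_v}(u)\big)_{u,v\in I}$ is invertible.

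Do this for every $I$. If $c_{B_v}(u)=1$, then a conjugate of $A_{\lk(u)}$ lies in $A_{\lk(v)}$ by Lemma~\ref{lem:detect}, and abelianising gives $\lk(u)\subseteq\lk(v)$. So when the sets $I$ are ordered by the size of their links, the matrix is block triangular with invertible diagonal blocks.
\end{proof}

\section{Uncrossing}\label{sec:uncrossing}

Let $R\leq P$ be parabolic, let $B$ be a $P$-cut, and let $D\subseteq B$ be an $R$-cut. We measure the gain from removing $D$ from $B$ by
\[ \gamma_B(D)=[D,B^*]_R-[D,B\sm D]_R. \]
Both terms are finite, since their sum is the weight of $D$. Observe that
\begin{equation}\label{eq:gain}
\gamma_B(D)=\|B\|-\|B\sm D\|\qquad\text{when }R=P.
\end{equation}
When $R\neq P$ we would like to remove all $P$-translates of $D$ at once. They may overlap, and we deal with this by counting multiplicities.

\begin{lem}\label{lem:no gain}
Suppose that $B$ is a minimal cut, that $R\neq P$, and that $D\cap P$ is $R$-finite. Then $\gamma_B(D)\leq 0$.
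\end{lem}
\begin{proof}
Let $f(x)$ be the number of cosets of $R$ contained in $D\cap Px$; it is finite by \eqref{eq:cosets}. For $j\geq1$ the set $D_j=\{x\mid f(x)\geq j\}$ is $P$-invariant, and $D_j\subseteq PD\subseteq B$. We first check that
\begin{equation}\label{eq:levels}
\sum_{j\geq 1}[D_j,B^*]_P=[D,B^*]_R,\qquad \sum_{j\geq 1}[D_j,B\sm D_j]_P\leq[D,B\sm D]_R.
\end{equation}
An orbit $P(x,y)$ is the disjoint union of the orbits $R(px,py)$ with $Rp\in R\backslash P$, and $px\in D$ for exactly $f(x)$ of these. If $y\in B^*$, then the orbit contributes $f(x)\,\omega(x^{-1}y)$ to both sides of the equality. If $y\in B$, then it contributes $\max\{f(x)-f(y),0\}\,\omega(x^{-1}y)$ to the left-hand side of the inequality, and at least as much to the right-hand side. This proves \eqref{eq:levels}. In particular, each $D_j$ has finite weight and is a $P$-cut.

\smallskip
Let $B$ be minimal for $a$. We claim that $D_j$ does not detect $a$. If it does, Lemma~\ref{lem:least rank} gives a basic element $t$ with $\Lk(t)=P$, and $b\in A$, such that $D_j\cap\St(t)b$ is not $P$-finite. Now $t\notin R$ and $\Lk(t)\not\leq R$, so by Lemma~\ref{lem:one side} one side of the $R$-cut $D$ meets every coset of $\St(t)$ in an $R$-finite set. This side is not $D^*$, because $D\cap P$ is $R$-finite and $P$ is not. Hence
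\[ D_j\cap\St(t)b\subseteq P\big(D\cap\St(t)b\big) \]
is $P$-finite, which is a contradiction.

\smallskip
It follows that $B\sm D_j$ detects $a$. So $\|B\|\leq\|B\sm D_j\|$, that is
\[ [D_j,B^*]_P\leq[D_j,B\sm D_j]_P. \]
Summing over $j$ and using \eqref{eq:levels} finishes the proof.
\end{proof}

\begin{prop}[Uncrossing]\label{prop:uncrossing}
Let $s$ and $t$ be basic. If a minimal $\Lk(t)$-cut $B$ crosses a minimal $\Lk(s)$-cut $C$, then $t\in\Lk(s)$.
\end{prop}
\begin{proof}
Put $P=\Lk(t)$, $Q=\Lk(s)$ and $R=P\cap Q$. Suppose for a contradiction that $t\notin Q$. Then also $s\notin P$, by Lemma~\ref{lem:parabolic}(i).

Call a side of $B$ \emph{small} if it meets $Q$ in an $R$-finite set, and a side of $C$ \emph{small} if it meets $P$ in an $R$-finite set. If $R=Q$, then both sides of $B$ are small. If $R\neq Q$, then at least one is, by Lemma~\ref{lem:one side}. The same applies to $C$, with $P$ in place of $Q$.

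Replace $B$ and $C$ by any choice of small sides, and put $D=B\cap C$. The sets $D\cap P$ and $D\cap Q$ are $R$-finite. Moreover, $D$ is an $R$-cut: it is $R$-invariant, and for every $g\in G$ the set
\[ D\sm Dg\subseteq\big((B\sm Bg)\cap C\big)\cup\big((C\sm Cg)\cap B\big) \]
is $R$-finite, since by \eqref{eq:cosets} the set $C$ meets every coset of $P$, and $B$ meets every coset of $Q$, in an $R$-finite set. From
\[ B^*=(C\sm D)\sqcup(B^*\cap C^*)\quad\text{and}\quad C^*=(B\sm D)\sqcup(B^*\cap C^*) \]
we obtain
\begin{equation}\label{eq:positive}
\gamma_B(D)+\gamma_C(D)=2\,[D,B^*\cap C^*]_R>0,
\end{equation}
as $B$ and $C$ cross. We now contradict \eqref{eq:positive} for a suitable choice of small sides. By symmetry there are three cases.

\subsubsection*{Case 1: $R\neq P$ and $R\neq Q$}
Both gains are non-positive by Lemma~\ref{lem:no gain}.

\subsubsection*{Case 2: $R=Q\neq P$}
Both sides of $B$ are small, so $C$ is the disjoint union of the $Q$-cuts $B\cap C$ and $B^*\cap C$. One of them detects an element for which $C$ is minimal, and so has weight at least $\|C\|$. We choose the side of $B$ so that this is $B^*\cap C=C\sm D$. Then $\gamma_C(D)\leq0$ by \eqref{eq:gain}, and $\gamma_B(D)\leq0$ by Lemma~\ref{lem:no gain}.

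\subsubsection*{Case 3: $R=P=Q$}
All sides are small, and all corners are $P$-cuts. As in Case~2, each side of $B$ contains a corner of weight at least $\|B\|$, and each side of $C$ contains a corner of weight at least $\|C\|$.

Assume without loss of generality that $\|B\|\leq\|C\|$, and pick a corner of weight at least $\|C\|$ in each side of $C$. Either these two corners are opposite, or together they form one side of $B$. In the latter event the other side of $B$ contains a corner of weight at least $\|B\|$, which is opposite to one of them. So in both events there are two opposite corners of total weight at least $\|B\|+\|C\|$. We choose the sides so that these are $B\sm D$ and $C\sm D$. Then $\gamma_B(D)+\gamma_C(D)\leq0$ by \eqref{eq:gain}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ contain $A=A_\Gamma$ as a normal subgroup of finite index, and suppose that conjugation by any element of $G$ permutes the link subgroups of $A$. Then $G$ acts on a CAT(0) cube complex $Y$ of dimension $\dim\Gamma$, and the restricted action of $A$ is free and cocompact.
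\end{thm}

This implies the theorem of the introduction. Given a finite $H\leq\U(A)$, take the extension $G$ of Lemma~\ref{lem:extension}, which satisfies the hypothesis by Lemma~\ref{lem:links}. Then $X=A\backslash Y$ is a compact non-positively curved cube complex of dimension $\dim\Gamma$ with deck group $A$. The group $H=G/A$ acts on $X$, and the induced outer action on $A$ is given by conjugation in $G$. So $X$ realises $H$.

We prove Theorem~\ref{thm:main} in three steps.

\subsection*{Step 1: constructing $Y$}

Take the cuts $B_v$ of Proposition~\ref{prop:basis}, and let $\W$ be the set of walls of the minimal cuts $gB_v$, for $g\in G$ and $v\in V$. The group $A$ has finitely many orbits in $\W$. We choose representatives $W_1,\dots,W_m$ and vertices $v_1,\dots,v_m$ such that $W_i$ is the wall of an $A_{\lk(v_i)}$-cut.

Let $B$ be a $P$-cut whose wall lies in $\W$. By Lemma~\ref{lem:stabiliser}, the walls in its $A$-orbit are those of the cuts $b^{-1}B$, one for each coset $Pb\subseteq A$. So exactly $\kappa_B(x,y)$ of them separate $x$ from $y$. Hence Theorem~\ref{thm:sageev} applies, and gives an action of $G$ on a CAT(0) cube complex $Y$.

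By Proposition~\ref{prop:uncrossing} and Lemma~\ref{lem:parabolic}(i), for $a,b\in A$ we have:
\begin{equation}\label{eq:cross}
\text{if $aW_i$ crosses $bW_j$, then $av_ia^{-1}\in bA_{\lk(v_j)}b^{-1}$ and $v_i\in\lk(v_j)$.}
\end{equation}
Pairwise crossing walls thus lie in distinct orbits, and their vertices are distinct and form a clique. Therefore $\dim Y\leq\dim\Gamma$.

\subsection*{Step 2: the action of $A$ is cocompact}

\begin{claim}
Every family of pairwise crossing walls is an $A$-translate of a subset of $\{W_1,\dots,W_m\}$.
\end{claim}
\begin{proof}
We induct on the size $k$ of the family, the case $k=1$ being clear. After translating and renumbering, the family is $W_1,\dots,W_{k-1},aW_k$. Put $v=v_k$ and $\Lambda=\bigcap_{i<k}\lk(v_i)$. By \eqref{eq:cross} we have $v\in\Lambda$ and $ava^{-1}\in A_\Lambda$. Applying the retraction $r\colon A\to A_\Lambda$ gives
\[ ava^{-1}=r(a)\,v\,r(a)^{-1}. \]
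So by (F2) we can write $a=r(a)v^np$ with $n\in\Z$ and $p\in A_{\lk(v)}$. The element $r(a)v^n$ lies in $A_\Lambda$, and hence fixes $W_1,\dots,W_{k-1}$. It takes $W_k$ to $aW_k$, since $p$ fixes $W_k$.
\end{proof}

By the claim and Theorem~\ref{thm:sageev}, there are finitely many $A$-orbits of maximal cubes. Since $Y$ is finite dimensional, the action is cocompact.

\subsection*{Step 3: the action of $A$ is free}

The walls of the cuts $B_v$ lie in distinct $A$-orbits, since their classes are distinct. For $a\in A$ and $v\in V$, label each edge of $Y$ dual to the wall of $aB_v$ by $v$, and orient it towards the side $aB_v$. By Lemma~\ref{lem:stabiliser} this is well defined and $A$-invariant. All other edges are labelled by $1$.

An edge path now spells an element of $A$. Opposite edges of a square carry the same oriented label, and adjacent edges of a square carry commuting labels by Proposition~\ref{prop:uncrossing} and Lemma~\ref{lem:parabolic}(i). As $Y$ is simply connected, the element spelled by a path from $y$ to $y'$ depends only on the endpoints; we call it $\lambda(y,y')$. The $A$-invariance of the labels shows that
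\[ \rho\colon A\to A,\qquad \rho(a)=\lambda(y_0,ay_0) \]
is a homomorphism.

\begin{claim}
The homomorphism $\rho$ is injective.
\end{claim}
\begin{proof}
The exponent sum of $v$ in $\rho(a)$ has the parity of the number of $A$-translates of the wall of $B_v$ which separate $1$ from $a$. This parity is $c_{B_v}(a)$. So by Proposition~\ref{prop:basis}, $\rho$ induces an automorphism of $H_1(A;\F)$.

Let $a\neq1$. By (F1), $a$ survives in some finite $2$-group $F$. Let $N$ be the intersection of the kernels of all homomorphisms $A\to F$. Then $A/N$ is a finite $2$-group, $a\notin N$, and $\rho(N)\leq N$. The induced endomorphism of $A/N$ is surjective on the Frattini quotient $H_1(A/N;\F)$. It is therefore surjective, and hence injective. Thus $\rho(a)\neq1$.
\end{proof}

If $a\in A$ fixes a vertex $y$, then
\[ \rho(a)=\lambda(y_0,y)\,\lambda(ay,ay_0)=\lambda(y_0,y)\,\lambda(y,y_0)=1, \]
and so $a=1$. An element preserving a cube has a positive power fixing a vertex, and $A$ is torsion-free. So the action of $A$ on $Y$ is free.

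Finally, a largest clique of $\Gamma$ generates a copy of $\Z^{\dim\Gamma}$, which acts freely on the contractible complex $Y$. Hence $\dim Y\geq\dim\Gamma$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
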